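\documentclass[reqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\Cov}{{\rm Cov}}

\begin{document}

\title[On Pimentel's criterion for the location of the maximum]{A short proof of Pimentel's uniqueness criterion for the location of the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pimentel showed that a continuous process on a compact interval, with integrable maximum, has almost surely a single maximizer exactly when its expected maximum under an added drift $az$ is differentiable at $a=0$. The derivative is then the mean of the maximizer. We give a proof that uses neither the maximizers of the perturbed process nor one-sided derivatives. Uniqueness and the formula for the mean follow from the vanishing of a derivative at a minimum. This step needs no compactness, so it also covers the applications to processes with parabolic drift on the real line, and it removes a hypothesis in the stationary case.
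\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Consider a real stochastic process $X$ indexed by a compact interval $[s,t]$, whose paths are continuous, and write
$$M:=\sup_{z}X(z)\quad\mbox{ and }\quad\arg\max(X):=\{z\,:\,X(z)=M\}\,.$$
We ask whether there is a random variable $Z$ such that
\begin{equation}\label{unique}
\arg\max(X)=\{Z\}\quad\mbox{almost surely.}
\end{equation}
The purpose of this note is to simplify the proof of the following answer, which is the main result of Pimentel \cite{Pi}.

\begin{theo}\label{theo:main}
Suppose that $X$ has continuous paths on $[s,t]$ and that $\E|M|<\infty$. Put
$$M^a:=\sup_{z}\{X(z)+az\}\quad\mbox{ and }\quad m(a):=\E M^a\,,\qquad a\in\R\,.$$
Then \eqref{unique} holds if and only if $m'(0)$ exists, and in that case $\E Z=m'(0)$.
\end{theo}

The proof in \cite{Pi}, like those of its extensions in \cite{LoPi} and \cite[Proposition 5]{Pi2}, follows the maximizers of $X(z)+az$ as $a\to0$. A subsequence argument finds the one-sided limits of the extreme maximizers. These limits give the one-sided derivatives of $a\mapsto M^a$ on every path, and dominated convergence transfers them to $m$. Both implications depend on all of these steps. The formula for the pathwise derivatives is a case of Danskin's theorem \cite{Da}. The shortest proof of it that we know (see, for example, \cite[Lemma A.1]{Ot}) also goes through limit points of perturbed maximizers.

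Here we take expectations first. For any measurable choice $Z$ of a maximizer, the line $a\mapsto m(0)+a\,\E Z$ lies below the graph of $m$ and touches it at $0$. If $m'(0)$ exists, this line is the tangent. The first and the last maximizer then have the same mean, so they coincide. Thus the implication used in applications, including the formula for $\E Z$, requires no pathwise limit and no convergence theorem. For the converse only paths with a single maximizer matter, and one estimate handles both signs of $a$.

The ingredients are classical. The inequality $M^a\geq M+aZ$ is also the starting point in \cite{Pi}. The tangency argument is the usual proof of the envelope formula, as in Milgrom and Segal \cite[Theorem 1]{MiSe}; we apply it with random locations as the choice set. In convex analysis it is the easy half of the interchange of subgradients and expectations; see Bertsekas \cite{Be} and the remarks on Theorem 3 in Brunel \cite{Br}. The converse uses the fact that a unique maximum on a compact set is well separated, an idea familiar from consistency proofs for M-estimators \cite[Section 5.2]{Va}. Our contribution is to arrange these ideas so that Danskin's formula for paths with several maximizers is not needed. No result from these works is assumed.

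The tangency argument also shortens the proofs of the other three theorems of \cite{Pi}. The first concerns Brownian motion with a drift, where the uniqueness assertion goes back to Kim and Pollard \cite{KiPo}.

\begin{theo}\label{theo:cov}
If $X=B+f$ on $[0,t]$, with $B$ a standard Brownian motion and $f$ continuous and nonrandom, then \eqref{unique} holds and $\E Z=\Cov(M,B(t))$.
\end{theo}

In the other two theorems the index set is $\R$, and we keep the same notation. Write $z_+:=\max\{z,0\}$. The formula for the second moment below is due to Groeneboom \cite{Gr} and Janson \cite{Ja}.

\begin{theo}\label{theo:parabola}
If $X(z)=B(z)-z^2$ on $\R$, with $B$ a standard two-sided Brownian motion, then \eqref{unique} holds and
$$\E Z=0\,,\qquad \E Z^2=\frac{\E M}{3}\,,\qquad \E Z_+=\lim_{t\to\infty}\Cov(M,B(t))\,.$$
\end{theo}

The last result is stated in \cite{Pi} with the additional hypothesis
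$$\int_0^\infty\P\big(\arg\max(X)\not\subseteq[-u,u]\big)\,du<\infty\,.$$
Our argument shows that this holds automatically.

\begin{theo}\label{theo:stat}
If $X(z)=A(z)-z^2$ on $\R$, with $A$ a stationary process having continuous paths, and if $\E|M|<\infty$, then \eqref{unique} holds, $Z$ is integrable and $\E Z=0$.
\end{theo}

In these three applications the expected maxima are computed by the means proposed in \cite{Pi}: the Cameron--Martin theorem, completing the square, and Brownian scaling. What changes is the passage from the expected maximum to the location.

\section{Proofs}\label{sec:proofs}

\subsection{Theorem \ref{theo:main}}
Let $Z_1\leq Z_2$ be the smallest and the largest point of the nonempty compact set $\arg\max(X)$. They are random variables, because for $u\in[s,t]$
$$\{Z_1\leq u\}=\Big\{\max_{[s,u]}X=M\Big\}\quad\mbox{ and }\quad\{Z_2\geq u\}=\Big\{\max_{[u,t]}X=M\Big\}\,.$$

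\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $Z$ be either $Z_1$ or $Z_2$, and set
\begin{equation}\label{remainder}
R^a:=M^a-M-aZ=\max_{z\in[s,t]}\big\{X(z)-M+a(z-Z)\big\}\,.
\end{equation}
Since $X\leq M=X(Z)$, we have $0\leq R^a\leq|a|(t-s)$. Hence $m$ is finite and
$$r(a):=\E R^a=m(a)-m(0)-a\,\E Z\;\geq\;0=r(0)\,.$$

Suppose that $m'(0)$ exists. Then $r$ is differentiable at its minimum point $0$, so $r'(0)=0$, that is, $\E Z=m'(0)$. This holds for both $Z_1$ and $Z_2$. The nonnegative variable $Z_2-Z_1$ therefore has mean zero, which gives \eqref{unique}.

Conversely, suppose \eqref{unique}. Fix a path whose only maximizer is $Z$, and let $\varepsilon>0$. Where $|z-Z|<\varepsilon$, the expression in braces in \eqref{remainder} is at most $\varepsilon|a|$. The other points of $[s,t]$ form a compact set on which $X<M$. On this set $X-M\leq-\delta$ for some $\delta>0$, so the expression is negative once $|a|(t-s)<\delta$. Thus $0\leq R^a\leq\varepsilon|a|$ for all small $a$, which shows that $R^a/a\to0$ almost surely as $a\to0$. By bounded convergence $r(a)/a\to0$, that is, $m'(0)$ exists and equals $\E Z$.
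\end{proof}

\begin{rema}
Some separation step in the converse is unavoidable, since that implication fails for arbitrary paths. On $[0,1]$, take $X(0)=0$, $X(1)=-1$ and $X(z)=z-1$ in between. The only maximizer is $0$, but $m(a)=a_+$.
\end{rema}

\subsection{Theorem \ref{theo:cov}}
Let $B$ be a standard Brownian motion on $[0,t]$, or a two-sided one on $\R$, and put $\psi_t(z):=\min\{z_+,t\}$. The Cameron--Martin theorem \cite{CaMa} states that the law of $B+a\psi_t$ has density $e^{aB(t)-a^2t/2}$ with respect to the law of $B$. If $F$ is a measurable functional with $\E F(B)^2<\infty$, it follows that $F(B+a\psi_t)$ is integrable and
\begin{equation}\label{CM}
\frac{d}{da}\Big|_{a=0}\E F(B+a\psi_t)=\frac{d}{da}\Big|_{a=0}\E\Big(F(B)\,e^{aB(t)-a^2t/2}\Big)=\Cov\big(F(B),B(t)\big)\,.
\end{equation}
We may differentiate under the expectation because, for $|a|\leq1$, the derivative of the integrand is dominated by $|F(B)|(|B(t)|+t)e^{|B(t)|}$, which is integrable by the Cauchy--Schwarz inequality.

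\begin{proof}[Proof of Theorem \ref{theo:cov}]
We have $|M|\leq\max|B|+\max|f|$, so $\E M^2<\infty$. As $\psi_t(z)=z$ on $[0,t]$, formula \eqref{CM} with $F(B)=M$ gives $m'(0)=\Cov(M,B(t))$. Now apply Theorem \ref{theo:main}.
\end{proof}

\subsection{Theorem \ref{theo:parabola}}
We first record the tangency argument on the real line, for a general perturbation.

\begin{lemm}\label{lem:tangent}
Let $X$ have continuous paths on $\R$ and let $\psi:\R\to\R$ be continuous. Suppose that $M^{a,\psi}:=\sup_z\{X(z)+a\psi(z)\}$ is integrable for all $a$ in a neighborhood of $0$, and that $m_\psi(a):=\E M^{a,\psi}$ is differentiable at $0$.
\begin{enumerate}
\item[(i)] If $Z$ is a random variable with $X(Z)=M$ almost surely, then $\psi(Z)$ is integrable and $\E\psi(Z)=m_\psi'(0)$.
\item[(ii)] If $\psi(z)=z$, then \eqref{unique} holds.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Almost surely $a\psi(Z)\leq M^{a,\psi}-M$. Using one positive and one negative value of $a$, we see that $\psi(Z)$ is integrable. Taking expectations, we see that $m_\psi(a)-a\,\E\psi(Z)$ has a minimum at $0$, so its derivative vanishes there.

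(ii) For small $b>0$ the variables $M^{\pm b}$ are almost surely finite, and
$$X(z)\leq\max\{M^b,M^{-b}\}-b|z|\,.$$
So $\arg\max(X)$ is almost surely nonempty and compact. Its extreme points $Z_1\leq Z_2$ are measurable as before, with half-lines in place of $[s,u]$ and $[u,t]$. By (i) they have the same finite mean, so they are almost surely equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:parabola}]
Recall that $\sup_{z\geq0}\{B(z)-z\}$ is exponentially distributed. Since $0\leq M\leq\frac14+\sup_{z\in\R}\{B(z)-|z|\}$, we get $\E M^2<\infty$. We use Lemma \ref{lem:tangent} three times.

Take $\psi(z)=z$. The substitution $z=x+a/2$ gives
$$M^a=\frac{a^2}{4}+B(a/2)+\sup_{x}\big\{B(x+a/2)-B(a/2)-x^2\big\}\,,$$
and the last term has the law of $M$. Hence $m(a)=m(0)+a^2/4$, which yields \eqref{unique} and $\E Z=0$.

Take $\psi(z)=z^2$. For $a<1$, the substitution $z=(1-a)^{-2/3}x$ and Brownian scaling show that $M^{a,\psi}$ has the law of $(1-a)^{-1/3}M$. Hence $\E Z^2=m_\psi'(0)=\E M/3$.

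Take $\psi=\psi_t$. By \eqref{CM} with $F(B)=M$, we have $\E\min\{Z_+,t\}=\Cov(M,B(t))$ for every $t>0$. Let $t\to\infty$ and use monotone convergence.
\end{proof}

\subsection{Theorem \ref{theo:stat}}
Here the linear perturbation is enough.

\begin{proof}[Proof of Theorem \ref{theo:stat}]
By stationarity,
$$M^a=\frac{a^2}{4}+\sup_x\big\{A(x+a/2)-x^2\big\}$$
has the law of $M+a^2/4$. So $M^a$ is integrable and $m'(0)=0$. Lemma \ref{lem:tangent} with $\psi(z)=z$ gives all the assertions.
\end{proof}

\end{document}
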